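\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of the Existence of Positive Steady States\\
for Weakly Reversible Mass-Action Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a one-page proof of Boros's theorem that every positive stoichiometric class of a weakly reversible mass-action system contains a steady state. The only result quoted is Brouwer's Fixed Point Theorem for a ball.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Mass-action systems are the standard deterministic models of reaction networks. Such a system is weakly reversible if each of its reactions lies on a directed cycle. A basic theorem of the subject says that this condition on the graph forces a steady state in every positive stoichiometric class, whatever the rate constants are.

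The theorem was announced by Deng, Feinberg, Jones, and Nachman \cite{DFJN}, who built on unpublished work of Nachman for one linkage class. The complete proof is due to Boros \cite{Boros}. He moves the problem to the space of complexes by Birch's Theorem and proves an estimate for each linkage class. He then cuts a ball down to a convex set on whose boundary the vector field points inwards. This takes one constraint for each nonempty set of linkage classes, with recursively chosen radii.

A second route appeared in 2026, in OpenAI's preprints on persistence and permanence \cite{OAI1,OAI2}. In \cite{OAI1}, the theorem (for nonnegative integer complexes) is deduced from the existence of compact forward invariant polytopes in the positive orthant. This gives much more than steady states, but the polytopes rest on a delicate approximation lemma, proved by induction on the dimension and a gluing argument.

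On both routes, the main labour is the construction of a suitable convex set. In the present paper, no such set is needed. We write the steady state equations and the conservation laws as a single equation $\Phi(z)=0$ for $z=\log x$. If it has no solution, then every sphere centred at the origin has a point at which $\Phi$ points radially outwards. We take a limiting direction $v$ of such points, and a scalar product with $v$ leads to a contradiction. The proof uses neither Birch's Theorem nor induction, and it never mentions linkage classes.

The closest earlier work is by Peng, Deng, Zou, and Li \cite[Proposition 3.1]{PDZL}. They use a limiting direction to show that the positive steady states in a class stay in a compact set, and they quote \cite{Boros} for existence. Our Lemma~\ref{lemma:sign} is essentially Step 1 of their proof, and the two steps in Section~\ref{sec:proof} correspond to their Steps 2 and 3. Comparing monomials along a sequence by means of return paths goes back to Anderson \cite{Anderson}; see also \cite{GMS}. Our Lemma~\ref{lemma:radial} is a finite-dimensional form of the classical principle that a priori bounds give existence \cite{LS,Schaefer}, and related degree arguments for reaction networks appear in \cite{CFMW,CHW}. The contribution of this paper is the observation that, for our choice of $\Phi$, the limiting direction argument applies to all points where $\Phi$ points radially outwards. This turns a bound on the steady states into a proof of their existence.

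Earlier special cases include the Deficiency-Zero and Deficiency-One Theorems \cite{Feinberg}; others are listed in \cite{Boros}. Beyond weak reversibility, existence is known for endotactic networks that have two species \cite{CNP}, are strongly endotactic \cite{GMS}, or are of first order \cite{Xu}. Our proof covers all endotactic networks at no extra cost. We are not aware of an earlier proof in this generality.

Sections~\ref{sec:notations} and~\ref{sec:mas} fix the notation and the definitions, and Section~\ref{sec:main} states the theorem. The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:proof}. In Section~\ref{sec:meditation}, we explain why the limiting direction helps and record the extension to endotactic networks. Appendix~\ref{sec:converse} shows that the theorem in turn implies Brouwer's.

\section{Notations}
\label{sec:notations}

We write $\R_+$ for the interval $(0,\infty)$. The space $\R^n$, $n\geq1$, carries the usual scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. A subspace $U$ has orthogonal complement $U^\perp$, and $\Pi_U$ projects orthogonally onto $U$.

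For $y,z\in\R^n$ and $x\in\R^n_+$, we put $e^z=(e^{z_1},\ldots,e^{z_n})$ and $x^y=x_1^{y_1}\cdots x_n^{y_n}$. Thus, $(e^z)^y=e^{\langle y,z\rangle}$.

\section{Mass-action systems}
\label{sec:mas}

A \emph{reaction network} on the species $\mathsf{X}_1,\ldots,\mathsf{X}_n$ consists of vectors $y_1,\ldots,y_m\in\R^n$, called \emph{complexes}, and a set $\cR$ of ordered pairs $(i,j)$ of distinct indices from $\{1,\ldots,m\}$, called \emph{reactions}. As in \cite{Boros}, the entries of the complexes are arbitrary real numbers. We regard the reactions as the edges of a digraph. The network is \emph{weakly reversible} if for every $(i,j)\in\cR$ there is a directed path from $j$ to $i$.

A network together with rate constants $\kappa:\cR\to\R_+$ is a \emph{mass-action system}. Its differential equation on $\R^n_+$ is $\dot x=f(x)$, where
\begin{equation}\label{eq:f}
f(x)=\sum_{(i,j)\in\cR}\kappa_{ij}\,x^{y_i}\,(y_j-y_i).
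\end{equation}
(In the notation of \cite{Boros}, $f(x)=YA_\kappa x^Y$.) The vector field $f$ takes its values in the \emph{stoichiometric subspace}
\[
\cS=\operatorname{span}\{y_j-y_i \mid (i,j)\in\cR\}.
\]
The \emph{positive stoichiometric classes} are the sets $\cP=(p+\cS)\cap\R^n_+$ with $p\in\R^n_+$. The set of \emph{positive steady states} is $E_+=\{x\in\R^n_+\mid f(x)=0\}$.

\section{Main result}
\label{sec:main}

We prove the main theorem of \cite{Boros} in its original generality.

\begin{theorem}[Boros]\label{thm:main}
In a weakly reversible mass-action system, $E_+\cap\cP\neq\emptyset$ holds for every positive stoichiometric class $\cP$.
\end{theorem}

The proof combines two independent lemmata. Lemma~\ref{lemma:radial} says that a continuous vector field without zeros points radially outwards along some sequence going to infinity. Lemma~\ref{lemma:sign} says that a weakly reversible vector field eventually has a nonpositive component in the limiting direction of such a sequence.

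We use Brouwer's Fixed Point Theorem \cite{Brouwer} in the following form: \emph{every continuous map of the closed unit ball of $\R^n$ into itself has a fixed point.}

\section{Preliminary steps}
\label{sec:prelim}

We begin with the topological step.

\begin{lemma}\label{lemma:radial}
Let $\Phi:\R^n\to\R^n$ be continuous and nowhere zero. Then there are numbers $r_k\to\infty$ and $\lambda_k>0$, and unit vectors $v_k$ converging to a unit vector $v$, such that
\[
\Phi(r_kv_k)=\lambda_kv_k\quad\text{for all }k.
\]
\end{lemma}

\begin{proof}
For each positive integer $r$, the map $u\mapsto\Phi(ru)/|\Phi(ru)|$ sends the closed unit ball continuously into the unit sphere. By Brouwer's Theorem it has a fixed point, which is necessarily a unit vector. Since the sphere is compact, a subsequence of these fixed points converges to a unit vector.
\end{proof}

The next lemma is the only place where weak reversibility is used.

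\begin{lemma}\label{lemma:sign}
Let $f$ be the vector field of a weakly reversible mass-action system. If $r_k\to\infty$ in $\R$ and $v_k\to v$ in $\R^n$, then
\[
\langle f(e^{r_kv_k}),v\rangle\leq0\quad\text{for all large }k.
\]
\end{lemma}

\begin{proof}
Call $h_i=\langle y_i,v\rangle$ the height of the $i$th complex. By \eqref{eq:f},
\begin{equation}\label{eq:sum}
\langle f(e^{r_kv_k}),v\rangle=\sum_{(i,j)\in\cR}\kappa_{ij}\,(h_j-h_i)\,e^{r_k\langle y_i,v_k\rangle}.
\end{equation}
The positive terms are those indexed by $\cR^\uparrow=\{(i,j)\in\cR\mid h_j>h_i\}$, so we may assume that $\cR^\uparrow\neq\emptyset$. Choose $(i,j)\in\cR^\uparrow$ with $h_i$ maximal, and denote this maximum by $h$. A directed path from $j$ back to $i$ starts above height $h$ and ends at height $h$, so it contains a reaction $(a,b)$ with $h_a>h\geq h_b$. Thus,
\begin{equation}\label{eq:ab}
h_b<h_a\qquad\text{and}\qquad h_i<h_a\ \text{ for all }(i,j)\in\cR^\uparrow.
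\end{equation}
Divide \eqref{eq:sum} by $e^{r_k\langle y_a,v_k\rangle}$ and discard all nonpositive terms except that of $(a,b)$. This gives the upper bound
\[
\kappa_{ab}\,(h_b-h_a)+\sum_{(i,j)\in\cR^\uparrow}\kappa_{ij}\,(h_j-h_i)\,e^{r_k\langle y_i-y_a,v_k\rangle}.
\]
The first term is a negative constant. Every other term tends to $0$, because $r_k\to\infty$ and $\langle y_i-y_a,v_k\rangle\to h_i-h_a<0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Let $\cP=(p+\cS)\cap\R^n_+$ with $p\in\R^n_+$, and put $g(x)=p-x$. Observe that $g$ is itself the vector field of a weakly reversible mass-action system, namely
\[
0\xrightarrow{\ p_s\ }\mathsf{X}_s\xrightarrow{\ 1\ }0\qquad(s=1,\ldots,n),
\]
where the complex $\mathsf{X}_s$ is the $s$th standard basis vector. Hence, Lemma~\ref{lemma:sign} applies to both $f$ and $g$. Define the continuous map $\Phi:\R^n\to\R^n$ by
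\[
\Phi(z)=f(e^z)+\Pi_{\cS^\perp}g(e^z).
\]
The first summand lies in $\cS$ and the second in $\cS^\perp$. Therefore, $\Phi(z)=0$ if and only if $f(e^z)=0$ and $p-e^z\in\cS$, that is, if and only if $e^z\in E_+\cap\cP$.

Suppose that $\Phi$ has no zero. Take $r_k$, $\lambda_k$, $v_k$, and $v$ from Lemma~\ref{lemma:radial}, so that
\begin{equation}\label{eq:radial}
\lambda_kv_k=f(e^{r_kv_k})+\Pi_{\cS^\perp}g(e^{r_kv_k}).
\end{equation}

First, take the scalar product of \eqref{eq:radial} with $\Pi_\cS v$. Since $f$ has values in $\cS$, Lemma~\ref{lemma:sign} for $f$ gives
\[
\lambda_k\langle v_k,\Pi_\cS v\rangle=\langle f(e^{r_kv_k}),v\rangle\leq0\quad\text{for all large }k.
\]
Dividing by $\lambda_k>0$ and then letting $k\to\infty$, we obtain $|\Pi_\cS v|^2\leq0$. Thus, $v\in\cS^\perp$.

Second, take the scalar product of \eqref{eq:radial} with $v$. Since $v\in\cS^\perp$, Lemma~\ref{lemma:sign} for $g$ gives
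\[
\lambda_k\langle v_k,v\rangle=\langle g(e^{r_kv_k}),v\rangle\leq0\quad\text{for all large }k.
\]
In the same way, we obtain $|v|^2\leq0$, which contradicts $|v|=1$. Hence, $\Phi$ has a zero, and $E_+\cap\cP\neq\emptyset$. \qed

\section{Meditation about the proof of Theorem~\ref{thm:main}}
\label{sec:meditation}

It is essential that Lemma~\ref{lemma:sign} tests the vector field against the limit $v$ and not against $v_k$. Consider the reversible system
\[
\mathsf{X}_1\xrightarrow{\ 1\ }2\mathsf{X}_1\xrightarrow{\ 1\ }\mathsf{X}_1,\qquad
0\xrightarrow{\ 3\ }\mathsf{X}_2\xrightarrow{\ 1\ }0.
\]
Here $f(x)=(x_1-x_1^2,\,3-x_2)$ and $\cS=\R^2$, so $\Phi(z)=f(e^z)$. At $z=(-t,\log2)$, we have
\[
\langle\Phi(z),z\rangle=-t\,(e^{-t}-e^{-2t})+\log2\to\log2\quad\text{as }t\to\infty.
\]
Thus, $\Phi$ points outwards somewhere on every large circle centred at the origin. An obstruction of this kind is the reason for truncating the ball in \cite{Boros,DFJN}. The positive contribution comes from the reactions of $\mathsf{X}_2$, which are fast but almost orthogonal to $z$. They are exactly orthogonal to the limiting direction $v=(-1,0)$, so they drop out of $\langle\Phi(z),v\rangle=-(e^{-t}-e^{-2t})$, which is negative for $t>0$. This is enough for us, because we only have to exclude that $\Phi$ points \emph{radially} outwards.

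The proof also needs less than weak reversibility. A network is \emph{endotactic} \cite{CNP,GMS} if the following holds for every $v\in\R^n$, with $h_i=\langle y_i,v\rangle$: for each reaction $(i,j)$ with $h_j>h_i$, there is a reaction $(a,b)$ with $h_b<h_a$ and $h_i<h_a$.

\begin{theorem}\label{thm:endotactic}
Consider an endotactic network, and replace the constants $\kappa_{ij}$ in \eqref{eq:f} by continuous functions $\kappa_{ij}:\R^n_+\to[\varepsilon,1/\varepsilon]$, where $0<\varepsilon<1$. Then $E_+\cap\cP\neq\emptyset$ for every positive stoichiometric class $\cP$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lemma:sign}, the definition applied to a reaction $(i,j)\in\cR^\uparrow$ with $h_i$ maximal gives \eqref{eq:ab} directly. In the upper bound that follows, the first term is at most $\varepsilon(h_b-h_a)<0$, and the others still tend to $0$. So the conclusion of the lemma holds for $f$. Since $f$ is continuous with values in $\cS$, Section~\ref{sec:proof} applies without change.
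\end{proof}

\appendix

\section{Brouwer's Theorem as a consequence of Theorem~\ref{thm:main}}
\label{sec:converse}

This appendix is not part of the proof. It shows that the one result we quoted can be recovered from Theorem~\ref{thm:main} by Bernstein approximation, so a tool of its strength is to be expected in any proof.

Let $\Delta$ be the standard simplex in $\R^n$, $n\geq2$, and let $\varphi:\Delta\to\Delta\cap\R^n_+$ be continuous. Fix an integer $N\geq1$. As complexes, take the nonnegative integer vectors $y$ with coordinate sum $N$, and write $\binom{N}{y}$ for the multinomial coefficient. For all $y\neq y'$, include the reaction from $y$ to $y'$ with rate constant
\[
\binom{N}{y}\binom{N}{y'}\varphi(y/N)^{y'}>0.
\]
(Apart from the first factor, these are the transition probabilities of a Wright--Fisher chain.) The network is reversible, and $\Delta\cap\R^n_+$ is a positive stoichiometric class. For $q\in\Delta$, we have $\sum_y\binom{N}{y}q^y=1$ and $\sum_y\binom{N}{y}q^y\,y=Nq$. Therefore, on this class,
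\[
f(x)=N\bigl(B_N(x)-x\bigr),\quad\text{where}\quad B_N(x)=\sum_y\binom{N}{y}x^y\,\varphi(y/N).
\]
By Theorem~\ref{thm:main}, the Bernstein polynomial $B_N$ has a fixed point in $\Delta$. Since $B_N\to\varphi$ uniformly on the compact set $\Delta$, the map $\varphi$ has one too. Finally, every continuous map $\Delta\to\Delta$ is a uniform limit of maps with positive coordinates (its convex combinations with the barycentre), and so it also has a fixed point. As $\Delta$ is homeomorphic to the closed unit ball of $\R^{n-1}$, this is Brouwer's Theorem.

\begin{thebibliography}{99}

\bibitem{Anderson}
{\sc D.~F. Anderson}, {\em A proof of the Global Attractor Conjecture in the single linkage class case}, SIAM J. Appl. Math., 71 (2011), pp.~1487--1508.

\bibitem{Boros}
{\sc B.~Boros}, {\em Existence of positive steady states for weakly reversible mass-action systems}, SIAM J. Math. Anal., 51 (2019), pp.~435--449; arXiv:1710.04732.

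\bibitem{Brouwer}
{\sc L.~E.~J. Brouwer}, {\em \"Uber Abbildung von Mannigfaltigkeiten}, Math. Ann., 71 (1911), pp.~97--115.

\bibitem{CFMW}
{\sc C.~Conradi, E.~Feliu, M.~Mincheva, and C.~Wiuf}, {\em Identifying parameter regions for multistationarity}, PLoS Comput. Biol., 13 (2017), e1005751.

\bibitem{CHW}
{\sc G.~Craciun, J.~W. Helton, and R.~J. Williams}, {\em Homotopy methods for counting reaction network equilibria}, Math. Biosci., 216 (2008), pp.~140--149.

\bibitem{CNP}
{\sc G.~Craciun, F.~Nazarov, and C.~Pantea}, {\em Persistence and permanence of mass-action and power-law dynamical systems}, SIAM J. Appl. Math., 73 (2013), pp.~305--329.

\bibitem{DFJN}
{\sc J.~Deng, M.~Feinberg, C.~Jones, and A.~Nachman}, {\em On the steady states of weakly reversible chemical reaction networks}, 2011, arXiv:1111.2386.

\bibitem{Feinberg}
{\sc M.~Feinberg}, {\em The existence and uniqueness of steady states for a class of chemical reaction networks}, Arch. Rational Mech. Anal., 132 (1995), pp.~311--370.

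\bibitem{GMS}
{\sc M.~Gopalkrishnan, E.~Miller, and A.~Shiu}, {\em A geometric approach to the global attractor conjecture}, SIAM J. Appl. Dyn. Syst., 13 (2014), pp.~758--797.

\bibitem{LS}
{\sc J.~Leray and J.~Schauder}, {\em Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3), 51 (1934), pp.~45--78.

\bibitem{OAI1}
{\sc OpenAI}, {\em Boundedness and persistence of weakly reversible mass-action systems}, preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem{OAI2}
{\sc OpenAI}, {\em Uniform permanence in weakly reversible mass-action systems}, preprint, 5 October 2026, \url{https://github.com/openai/math}.

\bibitem{PDZL}
{\sc S.~Peng, C.~Deng, Y.~Zou, and R.~Li}, {\em Weakly reversible mass-action systems have no nontrivial absolute concentration robustness}, 2026, arXiv:2611.38052.

\bibitem{Schaefer}
{\sc H.~Schaefer}, {\em \"Uber die Methode der a priori-Schranken}, Math. Ann., 129 (1955), pp.~415--416.

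\bibitem{Xu}
{\sc C.~Xu}, {\em First order endotactic reaction networks}, 2024, arXiv:2409.01598.

\end{thebibliography}

\end{document}
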